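\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\topic}[1]{\medskip\noindent$\bullet$ \textbf{#1}.}
\newcommand{\step}[1]{\smallskip\noindent$\rhd$ \textsc{#1}.}

\begin{document}

\title[Complexity of the Existence Problem]{The Existence Problem for Projective Crepant Resolutions of Abelian Quotient Singularities is NEXP-Complete}
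\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can one read off from the weights of a finite abelian subgroup $G$ of $\mathrm{SL}(r,\C)$ whether $\C^r/G$ has a projective crepant resolution? We prove that this problem is complete for nondeterministic exponential time. It follows, with no unproved hypothesis, that no criterion valid in all dimensions can be evaluated in polynomial time, and that neither existence nor non-existence has short certificates. Equivalently, it is NEXP-complete to decide whether a lattice \emph{simplex} has a coherent basic triangulation. The main geometric step turns the problem of resolving an arbitrary simplicial cone, while avoiding certain prescribed rays, into the Existence Problem for a Gorenstein abelian quotient singularity.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The McKay correspondence describes a crepant resolution of $\C^r/G$ in terms of the finite group $G\subset \mathrm{SL}(r,\C)$. For $r\le 3$ such a resolution always exists. For $r\geq4$ it may not, and one has to ask the following.

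\smallskip
\noindent$\blacktriangleright$ \textbf{Existence Problem} (\cite[\S4.5]{IR}, \cite[\S7]{Reid}, \cite[\S1]{DHZ2}). \emph{Characterize the groups $G$ for which $\C^r/G$ has a crepant resolution, and those for which it has a projective one.}

\topic{The abelian case} If $G$ is abelian, we diagonalize it and describe it by its \emph{type}
\begin{equation}\label{type}
\tfrac1{q_1}(a_{11},\dots,a_{1r}),\ \dots,\ \tfrac1{q_k}(a_{k1},\dots,a_{kr}),
\end{equation}
a list of generators, with all integers written in binary. Together with $\Z^r$ these vectors generate a lattice $N_G$. The \emph{junior simplex} $\mathfrak s_G$ is $\conv(e_1,\dots,e_r)$, considered in $N_G$.

\begin{theorem}[{\cite[\S1 and Thm.~4.4]{DHZ2}; see also \cite{Yam}}]\label{dict}
$\C^r/G$ has a crepant resolution if and only if $\mathfrak s_G$ has a basic \emph{(}unimodular\emph{)} triangulation. It has a projective one if and only if $\mathfrak s_G$ has a basic triangulation which is coherent \emph{(}regular\emph{)}.
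\end{theorem}

\topic{Known criteria} Projective crepant resolutions exist for abelian quotients which are complete intersections \cite{DHZ1}, and for the geometric progress series \cite[Thm.~8.1]{DHZ2}. A necessary condition is that the Hilbert basis of the positive orthant lie in $\mathfrak s_G$. For cyclic groups with $r-2$ equal weights it is sufficient, and for the types $\frac1l(1,\dots,1,a,b)$ it can be expressed by continued fractions \cite{DHH}. In general it is not sufficient \cite{FZ}. Multidimensional continued fractions give a sufficient condition \cite{SS}. For cyclic groups in dimension four, Burek \cite{Bu} characterized projective resolvability by the existence of suitable heights on the junior points. He also showed that the projective and the non-projective problem differ.

Dais, Henk and Ziegler \cite[\S10]{DHZ2} arranged the tests known to them into an algorithm. Its last step is a search through the coherent triangulations of $\mathfrak s_G$, and they saw no way to avoid such a search.

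\topic{Results} We show that no efficient criterion can replace that search.

\begin{theorem}[Main Theorem]\label{main}
It is $\mathrm{NEXP}$-complete, under polynomial-time many-one reductions, to decide from the type \eqref{type} of an abelian group $G\subset\mathrm{SL}(r,\C)$ whether $\C^r/G$ has a projective crepant resolution.
\end{theorem}

\begin{corollary}\label{nocert}
This problem belongs neither to $\mathrm{NP}$ nor to $\mathrm{coNP}$. In particular, no polynomial-time algorithm solves it.
\end{corollary}

The corollary is unconditional. Thus no list of series with polynomial-time checkable parametrizations consists of exactly the resolvable types. Likewise, no list of obstructions with polynomial-time checkable witnesses accounts for all the other types. Without projectivity we obtain a weaker statement.

\begin{theorem}\label{proper}
Deciding from \eqref{type} whether $\C^r/G$ has any crepant resolution is $\mathrm{coNP}$-hard.
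\end{theorem}

\begin{note}
The dimension $r$ is part of the input, and the groups we construct are not cyclic. We do not determine the complexity in a fixed dimension, for cyclic groups, or, beyond Theorem \ref{proper}, without projectivity.
\end{note}

\topic{The method} A hard configuration cannot simply be planted in $\mathfrak s_G$ as a face, since all faces are again simplices. We plant it in the interior of the cone transversal to a triangular face. The lattice is chosen so that certain vectors of this cone have no lift to a junior point. These vectors cannot span rays, so they must lie on edges of the link, and each such edge imposes inequalities on the heights. The main difficulty is to show that the rest of the simplex causes no further obstruction.

That forced edges can produce contradictory inequalities is the usual argument for non-coherence; compare \cite{DRS,OH} and \cite[Cor.~2.4]{Bu}. We also need a relative and effective form, with an \emph{odd} dilation factor, of the theorem of Knudsen, Mumford and Waterman \cite{KKMS}. The versions in \cite{HPPS,Liu} do not provide it.

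The paper is organized as follows. After the glossary in \S\ref{gloss}, we construct the simplices in \S\ref{transfer}. In \S\ref{formulae} we encode Boolean formulae with exponentially many variables by cones. The results above are deduced in \S\ref{end}. The dilation theorem is proved in Appendix \ref{app}, which depends only on \S\ref{gloss}.

\section{Glossary of Triangulations}\label{gloss}

\topic{Coherence} Consider finitely many vectors $v$ spanning a pointed cone, with real \emph{heights} $\varphi(v)$. A \emph{representation} of $y$ is an expression $y=\sum\lambda_vv$ with all $\lambda_v\geq0$. Its \emph{cost} is $\sum\lambda_v\varphi(v)$. The least cost is a convex function of $y$, whose domains of linearity form a \emph{coherent} subdivision. For generic heights this is a triangulation, and every $y$ has a unique cheapest representation. Its support generates the smallest cone containing $y$. A polytope $P$ is treated through the cone over $P\times\{1\}$. We use two standard facts (see \cite[Ch.~2]{DRS}).

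\begin{itemize}
\item[(C1)] Take a coherent subdivision, and heights on a finite set containing its generators. Subdividing every cell by means of the vectors lying in it gives a coherent subdivision. Stellar subdivisions are of this kind.
\item[(C2)] A unique cheapest representation remains so if the heights are slightly perturbed, if unused vectors are deleted, or if new vectors with large heights are added.
\end{itemize}

\topic{Multiplicities} The \emph{multiplicity} of a simplicial cone with chosen lattice generators is the index of the group they generate in its saturation. Cones and simplices of multiplicity $1$ are \emph{basic}. We write $\Delta_V$ for the standard simplex in $\R^V$. Its dilations $k\Delta_V$ have coherent basic triangulations \cite[Ex.~5.4]{DHZ2}.

\begin{lemma}[Short resolutions]\label{short}
Consider a simplicial fan of dimension $\le d$ with multiplicities $\le U$. Stellar subdivisions which leave all basic cones unchanged turn it into a basic fan. They can be chosen so that each new generator is a nonnegative combination of the generators of an old cone, with coefficient sum at most $d^{\,10d\ln U}$.
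\end{lemma}

\begin{proof}
If a prime $p$ divides the multiplicity of a cone, there is a lattice vector $\sum_{i=1}^k(r_i/p)x_i$ with $0<r_i<p$, where the $x_i$ generate a face. We may multiply all $r_i$ by any of $1,\dots,p-1$ and reduce modulo $p$. Since each $r_i$ then runs through all nonzero residues, fewer than $p/10$ of the multipliers violate
\begin{equation}\label{gain}
r_i\le\bigl(1-\tfrac1{10d}\bigr)p\quad\text{for all }i.
\end{equation}
Subdivide at a vector satisfying \eqref{gain}. Every affected cone is replaced by cones whose multiplicity is at most $1-\frac1{10d}$ times its own. So each final cone arises through at most $10d\ln U$ subdivisions, and each of them multiplies the coefficient sums by at most $d$.
\end{proof}

\section{Junior Simplices with Forbidden Rays}\label{transfer}

\begin{definition}\label{marked}
A \emph{marked cone} consists of a lattice $N$, a rational polyhedral cone $\sigma\subset N_\R$, a linear \emph{degree} $\alpha:N\to\Z$ which is positive on $\sigma\smallsetminus\{0\}$, and a homomorphism $\psi:N\to\Z/2\Z$. We also read the values of $\psi$ as the integers $0,1$. A vector $y\in\sigma\cap N$ with $\psi(y)=1$ is \emph{critical} if $\alpha(y)=1$, and \emph{forbidden} if $\alpha(y)=2$. The marked cone is \emph{resolvable} if $\sigma$ has a coherent basic triangulation with no forbidden generator.
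\end{definition}

There is no crepancy condition here: generators of any degree are allowed.

\begin{theorem}[Transfer Theorem]\label{TT}
From a simplicial marked cone of dimension $n=\operatorname{rank}N$ one can compute in polynomial time a lattice simplex $\Delta$ of dimension $n+2$ with the following properties.

\emph{(i)} $\Delta$ has a coherent basic triangulation if and only if the marked cone is resolvable.

\emph{(ii)} If $\Delta$ has any basic triangulation, then every forbidden vector is a sum of two vectors of degree $1$ in $\sigma\cap N$.
\end{theorem}

In this section a number is called \emph{bounded} if it is at most $2^{p(s)}$, where $s$ is the size of the input and $p$ is a polynomial independent of all choices.

\begin{lemma}\label{edges}
A simplicial marked cone is resolvable if and only if its lattice vectors of degree $1$ can be given heights such that every forbidden vector has a unique cheapest representation, of the form $x+x'$ with $\pos(x,x')$ basic. In that case the triangulation in Definition \ref{marked} can be chosen with generators of bounded degree and with at most one critical generator in each cone.
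\end{lemma}

\begin{proof}
In a basic triangulation all lattice vectors of degree $1$ are generators. A forbidden vector which is not a generator is the sum of two such generators of one cone. They are distinct because $\psi=1$ on their sum. This proves necessity.

Conversely, perturb the heights and add the primitive vectors of the rays of $\sigma$ with large heights. By (C2) the cones $\pos(x,x')$ belong to the resulting triangulation, and Lemma \ref{short} does not change them. Finally subdivide each two-dimensional cone with two critical generators at their sum, on which $\psi=0$.
\end{proof}

\topic{The simplex} Let $s_1,\dots,s_n$ be the primitive generators of $\sigma$. Put
\[
\varepsilon=\tfrac49,\quad K=18\cdot2^{\kappa}\prod_i\alpha(s_i),\quad c=3^{\kappa'},\quad M=c+1,\quad m=\varepsilon KM .
\]
Here first $\kappa$ and then $\kappa'$ are sufficiently large polynomials in $s$. The vectors $\rho_i=Ks_i/\alpha(s_i)$ lie in $2N$, and $\varepsilon K$ and $m$ are even. In coordinates $(y,w,t)$ consider the lattices
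\[
L=N\times\Z\times\Z\ \supset\ L^\sharp=\{w\equiv\psi(y)\}\ \supset\ \Lambda=\{w\equiv\psi(y),\ t\equiv\alpha(y)\},
\]
with congruences modulo $2$. With $I=\{0\}\times[0,m]\times\{-1\}$ we define
\[
\fbox{$\ \Delta'=\conv\bigl(I,\ 0,\ (cM\rho_1,0,c),\dots,(cM\rho_n,0,c)\bigr),\qquad \Delta=2\Delta',\ $}
\]
and we regard $\Delta$ as a lattice simplex with respect to $\Lambda$. Computing barycentric coordinates, one finds that $\Delta$ is given by
\begin{equation}\label{ineq}
y\in\sigma,\qquad 0\le w\le\varepsilon\alpha(y)-mt,\qquad t\ge-2+\frac{\alpha(y)}{cK}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{TT}\,(ii), and of necessity in (i)]
No lattice point of $\Delta$ has a forbidden $y$-coordinate. Indeed, $t$ would be even and $>-2$, hence $\geq0$. Then \eqref{ineq} gives $0\le w\le\frac89$, whereas $w$ is odd.

The face $y=0$ of $\Delta$ is a triangle whose lattice points are $0$ and the points $(0,2j,-2)$. So every basic triangulation contains $\beta=\conv(0,(0,0,-2),(0,2,-2))$. The projection $\Lambda\times\Z\to N$ is surjective, and its kernel is generated by the vertices of $\beta\times\{1\}$. Hence the cones containing $\beta$ project to a basic triangulation of $\sigma$, which is coherent if the given one is. Its generators are $y$-coordinates of lattice points of $\Delta$, so none is forbidden. Both assertions follow.
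\end{proof}

\topic{Admissible simplices} The \emph{class} of a point of $L\otimes\Z[\frac13]$ is
\[
\bigl(\alpha(y)+t,\ w+\psi(y)\bigr)\in(\Z/2\Z)^2\cong L/\Lambda .
\]
The point is \emph{even} or \emph{odd} according to the first entry. Multiplication by $3$ preserves classes. A simplex is \emph{admissible} if it is a basic simplex of $L$ or of $L^\sharp$, and all its even vertices have the same class. The last condition is automatic for simplices of $L^\sharp$.

\begin{lemma}[Doubling]\label{double}
If $\Delta'$ has a coherent triangulation whose maximal simplices are admissible, then $\Delta$ has a coherent basic triangulation.
\end{lemma}

\begin{proof}
We must triangulate the cone over $\Delta'\times\{1\}$ with respect to $\Lambda\times2\Z$, using generators with last coordinate $2$. A vector of this lattice lying over an admissible simplex is an integral combination of the vectors $(v,1)$, with $v$ a vertex. At most three classes occur among the vertices, and three distinct points of $(\Z/2\Z)^2$ are affinely independent. So an integral combination lies in $\Lambda\times2\Z$ exactly when the coefficient sum in each class is even.

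For each class let $V$ be the set of all vertices in it, and choose a coherent basic triangulation of $2\Delta_V$. The join of these four triangulations induces a basic subdivision of every cone, and (C1) applies.
\end{proof}

A \emph{trisection} of a simplicial complex with vertex set $V$ is the subdivision induced by a coherent basic triangulation of $3\Delta_V$ under the map $e_v\mapsto v/3$. It divides a basic simplex of a lattice into basic simplices of one third of that lattice. The class of a new vertex $(v+v'+v'')/3$ is the sum of the three classes.

\begin{lemma}[Good trisections]\label{good}
Suppose that in each simplex of a complex all even vertices have the same class. Then some trisection, which we call \emph{good}, has the same property.
\end{lemma}

\begin{proof}
Divide the vertices into three blocks: the even ones, and the two odd classes. Adding coordinates within the odd blocks maps $3\Delta_V$ to the triangle $i,j\geq0$, $i+j\le3$. Cut this triangle along $i+j=1$ and $i-j=\pm1$, and then subdivide stellarly at $(2,0)$, $(0,2)$ and $(1,1)$. This gives a coherent basic triangulation in which no two points with $i+j$ even are adjacent. Lift it by Lemma \ref{split}. The even vertices of a new simplex then lie over a single point $(i,j)$, so they have the same class.
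\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{TT}\,(i)]
Let $\Sigma$ be a triangulation of $\sigma$ as in the last sentence of Lemma \ref{edges}. We construct the triangulation required in Lemma \ref{double}. Put
\begin{gather*}
Q=\{y\in\sigma:\alpha(y)\le K\},\qquad S=\{(y,w,0):y\in Q,\ 0\le w\le\varepsilon\alpha(y)\},\\
\Pi=\conv\bigl(S,(M\rho_1,0,1),\dots,(M\rho_n,0,1)\bigr).
\end{gather*}
The hyperplane $t=0$ cuts $\Delta'$ into $\conv(I,cS)$ and $c\Pi$. All bounds below are independent of $c$ and $M$.

\step{First step: an integral graph in $S$} Let $f_0,g$ be the functions, linear on the cones of $\Sigma$, with
\[
(f_0(v),g(v))=\begin{cases}(0,1)&\text{for a critical generator }v,\\(\psi(v),2)&\text{for any other generator }v.\end{cases}
\]
On each cone they are integral forms with $f_0+g\equiv\psi$ modulo $2$. We have $g\le2\alpha$. As no generator is forbidden, we also have $0\le f_0\le\alpha/3$. Write $\bar v=2v$ for critical $v$ and $\bar v=v$ otherwise, so that $g(\bar v)=2$. Choose $\kappa$ so that $2\alpha(\bar v)<K$ for all generators. Let $Q_1,Q_2,Q_3$ be the parts of $Q$ given by
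\[
g\le2,\qquad 2\le g\le2+\tfrac2{27},\qquad g\geq2+\tfrac2{27}.
\]

By (C2), the simplices with vertices $0$ and $\frac{28}{27}\bar v$ defined by $\Sigma$ extend to a coherent triangulation $\cT_0$ of $Q$, whose further vertices are the $\rho_i$. By Theorem \ref{KMW}, $\cT_0$ has a coherent refinement which is basic for $c_1^{-1}N$, where $c_1\geq27$ is a bounded power of $3$. We keep this refinement only on $Q_3$. More precisely, cut the simplices of $\cT_0$ containing $0$ along $g=2$. Then apply (C1), using on $Q_3$ the vertices and the generic heights of the refinement. We obtain a coherent triangulation $\cT$ of $Q$ compatible with $Q_1,Q_2,Q_3$. It is basic for $c_1^{-1}N$ on $Q_3$, and on $Q_1$ it consists of the simplices with vertices $0$ and $\bar v$ defined by $\Sigma$.

Define $f=f_0$ on $Q_1$ and $f=f_0+g-2$ on $Q_2$. At the remaining vertices put $f(y/c_1)=\psi(y)/c_1$, and interpolate on the simplices of $Q_3$. Since $\alpha\geq1$ on $Q_2\cup Q_3$, we have $0\le f\le\varepsilon\alpha$. Thus the graph $\Gamma$ of $f$, triangulated by $\cT$, lies in $S$. Its vertices belong to $c_1^{-1}L^\sharp$. Moreover:
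\begin{itemize}
\item[($*$)] On each maximal simplex of $\cT$ the linear part of $f$ is integral on $N$. It is congruent to $\psi$ modulo $2$, except on the simplices of $Q_1$ which involve a critical generator.
\end{itemize}
On $Q_3$ this holds because the simplices are basic and $c_1f(y/c_1)\equiv\psi(y)$ at their vertices. The cones of $\Gamma$ at the origin are basic for $L^\sharp$, with generators $\hat v=(\bar v,f_0(\bar v),0)$.

\step{Second step: a coarse triangulation of $\Delta'$} Give the vertices of $\Gamma$ generic heights defining $\cT$, and the other vertices of $S$ large generic heights. This triangulates $S$ with $\Gamma$ as a subcomplex. On each segment $y=\text{const}$, the associated convex function attains its minimum only on $\Gamma$.

Transfer these heights to $cS$. Give the two ends of $I$ equal heights and the vertices with $t=c$ generic heights, and add a large multiple of $|t|$. We get a coherent triangulation of $\Delta'$ which respects $t=0$. Its maximal simplices in $\conv(I,cS)$ are joins of $I$ with simplices of $c\Gamma$, and joins of one end of $I$ with simplices of $cS$.

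Now divide $I$ into unit segments. Subdivide the top face $t=c$ by a coherent basic triangulation of the $M$-fold standard simplex, and extend both subdivisions by joins.

Consider the induced triangulation of $\Pi$. Its vertices have $t=0$ or $t=1$, so the volume of a maximal simplex is determined by its edge vectors within these two hyperplanes. Those with $t=1$ generate the same lattice as the differences $\rho_i-\rho_j$ belonging to a face of $\conv(\rho_1,\dots,\rho_n)$. Hence the multiplicities with respect to $c_1^{-1}L^\sharp$ are bounded, independently of $M$.

From now on we only refine the triangulation of $\Pi$ by (C1). The joins in $\conv(I,cS)$ are refined along with it, and coherence on $\Delta'$ is preserved.

\step{Third step: the star of the origin} Take the fan of cones over the simplices of $\Pi$ containing $0$, with primitive generators in $L^\sharp$. Make it basic by Lemma \ref{short}. The cones of $\Gamma$ are not changed. Call the generators other than the $\hat v$ \emph{extra}. Next subdivide each two-dimensional cone spanned by an odd $\hat v$ and an even extra generator at their sum, which is odd. Afterwards no cone contains such a pair.

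Choose a bounded power $3^J\geq c_1$ such that, for every extra generator $u$, the point $u/3^J$ lies in the open star of $0$. Add these points and apply (C1). At $0$, the $\hat v$ and the $u/3^J$, take as heights the values of a convex function defining the new fan. At all other vertices take large heights, and perturb generically. The star of $0$ now consists of the simplices spanned by $0$ and the points $\hat v$, $u/3^J$ of a cone of the new fan. The complex $\Gamma$ is unchanged.

A simplex of this star has at most one vertex $(2v,0,0)$ with $v$ critical, because the half-sum of two such vectors lies in $L^\sharp$. Bisect all edges $[0,(2v,0,0)]$ with $v$ critical. The midpoints have class $(1,1)$. Replacing $(2v,0,0)$ by $(v,0,0)$ turns a basis of $L^\sharp$ into a basis of $L$. Now apply $J$ successive good trisections to the subcomplex induced on $0$, the $\hat v$ and the midpoints, and extend them by joins.

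Let $\cP$ be the resulting subdivision of the closed star of $0$. Let $\cQ$ be the resulting subdivision of the complex of simplices which did not contain $0$ before the bisections. Then $3^J\cQ$ has its vertices in $L^\sharp$ and has bounded multiplicities. The simplices of $3^J\cP$ are basic for $L$ where they come from a bisected simplex, and for $L^\sharp$ otherwise. In particular, those of $3^J(\cP\cap\cQ)$ are basic for $L^\sharp$.

The simplices of $3^J\cP$ are admissible. If all extra vertices of such a simplex are odd, this follows from Lemma \ref{good}. If one is even, the original simplex of the star had no odd vertex $\hat v$. Then the classes of its trisected part lie in the subgroup $\{(0,0),(1,1)\}$, so all even vertices have class $(0,0)$.

\step{Fourth step: dilation} Apply Theorem \ref{KMW} to $3^J\Pi$ and the lattice $L^\sharp$, prescribing good trisections on $3^J\cP$. Since $J$ and the threshold for $k$ are at most polynomial in $s$ and independent of $c$, we can fix $\kappa'$ in advance and take $k=\kappa'-J$. The result is a triangulation of $c\Pi$ into admissible simplices.

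It remains to examine $\conv(I,cS)$. The lattice points of $I$ are odd, so the condition on even vertices holds. The ends of $I$ lie in $L^\sharp$, at lattice distance $1$ from $t=0$. Hence their joins with admissible simplices of $cS$ are admissible.

Finally let $\gamma$ be a maximal simplex of the refined $c\Gamma$. It is basic for $L$. In the exceptional case of ($*$) this is due to the bisection. In the other cases $L$ and $L^\sharp$ induce the same lattice on the affine hull of $\gamma$. By ($*$), $\gamma$ therefore projects to a basic simplex of $N$. So its join with a unit segment of $I$ is basic for $L$. Lemma \ref{double} completes the proof.
\end{proof}

\section{Marked Cones Encoding Boolean Formulae}\label{formulae}

\noindent Resolvability is a property of the vectors of degree at most $2$, by Lemma \ref{edges}. So it costs nothing to require that the cone be simplicial.

\begin{lemma}\label{simplicial}
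Let $C$ be a marked cone in a lattice $N_1=\Z^k$, given by integral inequalities. In polynomial time one can compute a full-dimensional simplicial marked cone $\sigma$ in a lattice $N\supset N_1$, whose marking extends that of $C$, and which has the same lattice vectors of degree $\le2$ as $C$.
\end{lemma}

\begin{proof}
To the defining forms of $C$ add $\alpha$ and the forms $E\alpha+y_i$, with $E$ so large that these are nonnegative on $C$. Add one more form, nonnegative on $C$, so that the sum of all the forms is $E'\alpha$ for a positive integer $E'$. The forms embed $N_1$ as a direct summand of some $\Z^f$. Hence $N_1$ is the kernel of an integral matrix $H$, and $\psi$ extends to $\Z^f$. Take $q>2E'\max|H_{ij}|$, and put
\[
N=\Bigl\{x\in\Z^f:\ E'\mid\sum x_i,\ \ Hx\equiv0\bmod q\Bigr\},\qquad\sigma=\R^f_{\geq0},\qquad\alpha=\frac1{E'}\sum x_i .
\]
If $x\in\sigma\cap N$ has degree $\le2$, the entries of $Hx$ have absolute value $<q$. So they vanish.
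\end{proof}

\topic{Cube formulae} A \emph{cube formula} has a finite set $\mathcal X$ of \emph{predicates}. Each $X\in\mathcal X$ has as its \emph{domain} a face $D_X$ of the cube $\{0,1\}^n$, which is also the domain of the literals $X$ and $\neg X$. A \emph{clause} $W$ consists of at most three literals $\ell_j$ with different predicates, and of shifts $\delta_j\in\Z^n$, such that
\[
D_{\ell_j}-\delta_j\subset\{0,1\}^n\quad\text{and}\quad D_W:=\bigcap_j(D_{\ell_j}-\delta_j)\neq\varnothing .
\]
The formula is \emph{satisfiable} if there are truth values $X(p)$, $p\in D_X$, such that for every $W$ and every $x\in D_W$ some $\ell_j(x+\delta_j)$ is true.

\begin{lemma}\label{cube}
Satisfiability of cube formulae is $\mathrm{NEXP}$-hard.
\end{lemma}

\begin{proof}
By \cite[\S2]{GI} there is a finite set of tiles, with horizontal and vertical adjacency rules and a distinguished tile $t_0$, for which the following problem is NEXP-complete: given a side length in binary, can the square grid be tiled with $t_0$ in its four corners?

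Write the cells in binary, and take a predicate $X_t$ on the whole cube for each tile $t$. Split $\bigvee_tX_t$ into clauses of length three by auxiliary predicates. Sorting by the position of the carry, the pairs of adjacent cells of the grid fall into polynomially many families $(p,p+\delta)$, $p\in F$, with $F$ a face. For each family and each prohibited pair $(t,t')$, take a new predicate $Y$ on $F+\delta$ and the clauses
\[
\neg X_{t'}(x)\vee Y(x),\qquad \neg X_t(x)\vee\neg Y(x+\delta).
\]
For each corner take a new predicate $Y$ on that single point, and the clauses $Y$ and $\neg Y\vee X_{t_0}$. This formula is satisfiable exactly when a tiling exists.
\end{proof}

\topic{Wheels} Fix a cube formula. A \emph{position} is a vertex of the larger cube $\{0,1\}^n\times\{0,1\}^{\mathcal X}$. Its second component is its \emph{label}. Shifts act on the first component. We introduce formal letters of two kinds, \emph{nodes} and \emph{symbols}. Each node has a face of this cube as its domain.

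Each literal $\ell$ is a node, with domain $D_\ell\times\{0,1\}^{\mathcal X}$. To each literal $\ell_j$ of a clause $W$, with predicate $X$, we attach a \emph{wheel}. It has ten new symbols $b_i$ and ten nodes $z_i$, where $i\in\Z/10\Z$:
\begin{itemize}
\item $z_0=\ell_j$ and $z_2=\neg\ell_j$;
\item $z_1$ is new, with domain $(D_W+\delta_j)\times\{0\}$;
\item $z_3,\dots,z_9$ are new, with domain $(D_W+\delta_j)\times\{e_X\}$.
\end{itemize}
Different wheels of one clause share no letters. In the free abelian group on all letters we impose the relations
\begin{gather}
z_i+2b_i=z_{i+1}+b_{i+1}+b_{i+3}\quad\text{in every wheel},\label{rel1}\\
z_0+b_0\ \text{ is the same for all wheels of a clause}.\label{rel2}
\end{gather}
Let $N_0$ be the quotient modulo torsion, and $N_1=N_0\times\Z^n\times\Z^{\mathcal X}$. Let $A\subset N_1$ consist of the vectors $z[p]=(z,p)$, with $z$ a node and $p$ in its domain. Let $B$ consist of the vectors $(b,-\delta_j)$, where $b$ is a symbol and $\delta_j$ is the shift of its wheel. We denote these again by $b$, and we write $B_W$ for those belonging to the clause $W$. Then \eqref{rel1} remains true in $N_1$ for $z_i[p]$ and $z_{i+1}[p]$, and \eqref{rel2} remains true for the vectors $z_0[x+\delta_j]+b_0$.

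The coefficient sums over all nodes, and over the symbols of $W$, are integral forms $h_A$ and $h_W$ on $N_1$. We put
\[
h_B=\sum_Wh_W,\qquad\alpha=h_A+h_B,\qquad\psi=h_B\bmod2 .
\]

Relation \eqref{rel1} says that $z_i+2b_i+b_{i+1}+b_{i+2}$ is independent of $i$. The polynomial $2+x+x^2$ vanishes at no root of unity. So arbitrary real values on the nodes of a wheel extend to its symbols in such a way that \eqref{rel1} holds and $z_0+b_0$ gets the value $0$. Consequently:
\begin{itemize}
\item[($**$)] All linear relations in $N_0$ among the nodes and the symbols of one clause $W$ follow from the at most $32$ relations belonging to $W$.
\end{itemize}

\begin{lemma}\label{Hrep}
In polynomial time one can compute inequalities defining a cone $C\supset A\cup B$, with $\alpha>0$ on $C\smallsetminus\{0\}$ and $h_A,h_B\geq0$ on $C$, whose lattice vectors with $h_B\le1$ all lie in $\pos(A\cup B)$.
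\end{lemma}

\begin{proof}
Given total weights $\lambda(z),\mu(b)\geq0$ of the letters, the last $n+|\mathcal X|$ coordinates range over a box whose bounds are linear in the weights. By ($**$), $\pos(A\cup B_W)$ is therefore the image of a cone with polynomially many inequalities under a linear map whose kernel has dimension $\le32$. Fourier--Motzkin elimination describes it by polynomially many inequalities.

Add to each of these a multiple of $h_B-h_W$ large enough to make it valid on all of $B$. Take these inequalities for all $W$. Add $h_A\geq0$, all $h_W\geq0$, and bounds $|y_i|\le E\alpha(y)$ valid on $A\cup B$. A lattice vector of this cone with $h_B\le1$ has $h_B=h_W$ for some $W$, so it lies in $\pos(A\cup B_W)$.
\end{proof}

\topic{Representations in low degree} For weights $\lambda_i,\mu_i$ on the letters $z_i,b_i$ of a wheel, put
\[
m_i=2\lambda_i+\lambda_{i-1}+\lambda_{i-2},\qquad\nu=m-\mu,\qquad\mathbf t_i=e_i+e_{i+1}+e_{i+2}.
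\]
The relations \eqref{rel1} span the common kernel of $\nu$ and $\sum\lambda_i$. On $z_i+b_i$ we have $\nu=\mathbf t_i$. A pair of probability vectors $(\lambda,\mu)$ is \emph{centred at} $i$ if $\nu=\mathbf t_i$.

\begin{lemma}[Wheel Lemma]\label{wheel}
Let $\lambda,\mu$ be probability vectors with $\nu$ integral. Then either both are unit vectors, or the pair is centred. Every pair centred at $i$ satisfies
\begin{equation}\label{mono}
\lambda_i\geq\lambda_{i+1}\geq\lambda_{i+2}\geq\text{the sum of the other seven }\lambda_k .
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum m_i=4$, $\sum\nu_i=3$ and $-1\le\nu_i\le2$. If some $\nu_i=2$, then $\lambda=e_i$ and $\mu$ is integral. If some $\nu_i=-1$, then $\mu=e_i$ and $m$ is integral. Some $m_k$ is then $0$, so three consecutive entries of $\lambda$ vanish. The recursion $\lambda_{k-2}=m_k-2\lambda_k-\lambda_{k-1}$ shows that $\lambda$ is integral.

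Otherwise $\nu$ is the indicator vector of three indices, and $m\geq1$ at each of them. Name them $f,g,l$ in cyclic order, so that the gap from $l$ to $f$ is at least $4$. Suppose they are not consecutive. In $m_f+m_g+m_l$ every $\lambda_k$ then has coefficient $\le3$, and $\lambda_l,\lambda_{f-1},\lambda_{f-2}$ have coefficient $\le2$. So these three vanish, and $m_f=m_l=1$. This means $\lambda_f=\frac12$ and $\lambda_{l-1}+\lambda_{l-2}=1$. Hence $f\in\{l-1,l-2\}$, a contradiction.

Finally, $m_k\geq1$ says that $\lambda_k$ is at least the total weight outside $\{k-2,k-1,k\}$. Taking $k=i,i+1,i+2$ gives \eqref{mono}.
\end{proof}

Representations now refer to $A\cup B$. One is \emph{integral} if its coefficients are integers.

\begin{proposition}\label{reps}
Let $y\in N_1$ have a representation.

\emph{(i)} If $\alpha(y)=1$, the representation is integral.

\emph{(ii)} Suppose $h_A(y)=h_B(y)=1$ and the representation is not integral. Then it uses only the wheels of one clause. There is a position $x$ such that wheel $k$ uses its nodes only at $x+\delta_k$. The nodes and the symbols of wheel $k$ have the same total weight $\theta_k$. Moreover
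\[
y=z_i[x+\delta_j]+b_i
\]
for some $i$ and some wheel $j$ which is used. If the part lying in a used wheel $k$ is \emph{completed} by adding $(1-\theta_k)(z_0+b_0)$, it becomes centred at $i$ for $k=j$, and at $0$ for $k\neq j$. If $i\neq0$ and $\theta_j<1$, the label of $x$ is nonzero.

\emph{(iii)} For $i\neq0$, the vector $z_i[p]+b_i$ has no other integral representation. For $i=0$ the other integral representations come from \eqref{rel2}.
\end{proposition}

\begin{proof}
In (i) and (ii), consider the vector of total weights of the letters. Modulo integers it is a real combination of the relations. So it is congruent to a sum of contributions $(\lambda',\mu')$, one for each wheel, each satisfying
\[
\textstyle\sum\lambda'_i=\sum\mu'_i=\theta'\quad\text{and}\quad\nu(\lambda',\mu')=\theta'\mathbf t_0\quad\text{for some }\theta'\in\R.
\]

Suppose that no symbol of some wheel is used. Then its $\mu'$, $\theta'$ and $m(\lambda')$ are integral. The nodes $z_3,\dots,z_9$ belong to this wheel only. So $m_5,\dots,m_9$, computed from the actual weights, are nonnegative integers with sum $\le4$. One of them is $0$. Thus three consecutive $\lambda'_i$ are integers, and by the recursion above all are. Such a wheel contributes only integers.

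Since the $h_W(y)$ are integers, all symbols used belong to one clause. Let $\theta_k$ be their total weight in wheel $k$. If $\theta_k>0$, the actual weights on this wheel satisfy $\sum\lambda_i\equiv\theta_k$ and $\nu\equiv\theta_k\mathbf t_0$ modulo integers. All nodes outside these wheels have integral weight.

Suppose that no node of these wheels is used. Then the $\theta_k$ and $\nu=-\mu$ are integral, so all total weights are integers. Since positions are vertices of a cube, the representation is integral. This proves (i).

In the remaining case the nodes of wheel $k$ have weight exactly $\theta_k$, and no other node is used. The last $n+|\mathcal X|$ coordinates of $y$ form an integer point which is a convex combination of the cube vertices $p-\delta_k$. So all these vertices equal one position $x$.

The completed parts have integral $\nu$. By Lemma \ref{wheel} they are centred: if $\theta_k=1$ because the representation is not integral, and if $\theta_k<1$ because $\lambda_0,\mu_0>0$. In the latter case, suppose that $z_3,\dots,z_9$ are not used. Then \eqref{mono} forces the centre to be $0$. Only a wheel whose predicate $X$ has $e_X$ as the label of $x$ can use $z_3,\dots,z_9$, and there is at most one such wheel. So all centres except possibly one, say $i$ in wheel $j$, are $0$. Here $z_i$ exists at the position $x+\delta_j$, since $\lambda_i>0$. Adding the completed parts and using \eqref{rel2} gives $y=z_i[x+\delta_j]+b_i$. This proves (ii).

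For (iii), average $z_i[p]+b_i$ with a second integral representation. By (ii), the second one lies in a single wheel of the same clause, with the same $x$. By ($**$), for each wheel of the clause the vector $\nu-(\sum\mu_k)\mathbf t_0$ is the same for both representations. So the second one is centred at $i$, in the same wheel if $i\neq0$. By \eqref{mono} it is $z_i+b_i$.
\end{proof}

Let $\sigma$ be the simplicial marked cone obtained from Lemmas \ref{Hrep} and \ref{simplicial}. By Proposition \ref{reps}, its lattice vectors of degree $1$ are the elements of $A\cup B$. These are pairwise distinct, since otherwise an average would contradict (i). Its forbidden vectors are the sums $a+b$ with $a\in A$ and $b\in B$. Each cone $\pos(a,b)$ is basic. Indeed, a lattice vector $\lambda a+\mu b$ with $0\le\lambda,\mu<1$ lies in $N_1$, where $\lambda=h_A$ and $\mu=h_B$ are integers.

\begin{theorem}\label{encode}
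The marked cone $\sigma$ is resolvable if and only if the cube formula is satisfiable.
\end{theorem}

\begin{proof}
We use the criterion of Lemma \ref{edges}.

\step{From heights to truth values} Let $\varphi$ be heights as in that lemma. Suppose $z_i[p]+b_i$ is a cheapest representation. Then $z_i[p]+2b_i$, which has the same support, is the unique cheapest representation of its sum. So whenever $z_{i+1}[p]$ exists, \eqref{rel1} gives
\begin{equation}\label{arc}
\varphi(z_i[p])+2\varphi(b_i)<\varphi(z_{i+1}[p])+\varphi(b_{i+1})+\varphi(b_{i+3}).
\end{equation}
By Proposition \ref{reps}\,(iii), the supposition always holds for $i\neq0$. For $i=0$, a clause $W$ and $x\in D_W$, it holds at $p=(x+\delta_j,0)$ in one of the wheels $j$ of $W$.

Let $\ell$ be the literal of that wheel, $X$ its predicate, and $q=x+\delta_j$. Add \eqref{arc} for $i=0,1$ at $(q,0)$ and for $i=2,\dots,9$ at $(q,e_X)$. The symbols and the new nodes cancel, and we get
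\[
\varphi(\ell[q,0])-\varphi(\neg\ell[q,0])<\varphi(\ell[q,e_X])-\varphi(\neg\ell[q,e_X]).
\]
This inequality cannot hold for both $\ell$ and $\neg\ell$. Declare $X(q)$ true if it holds for $\ell=X$, and false otherwise. Then every clause is satisfied.

\step{From truth values to heights} Take satisfying truth values. In every wheel put $\varphi(b_1)=255$ and $\varphi(b_i)=0$ for $i\neq1$. Give $\ell[q,e]$ the height $1024$ if $e=0$ and $\ell(q)$ is false, and the height $1$ otherwise. For a wheel and a position $p$ write
\[
\omega_i=\varphi(z_i[p])+2\varphi(b_i)+\varphi(b_{i+1})+\varphi(b_{i+2}).
\]
Choose the heights of the new nodes so that, as far as the nodes exist at $p$,
\[
\begin{array}{ll}
(\omega_0,\omega_1,\omega_2)=(256,512,1024)&\text{for label $0$ and $z_0$ true},\\
(\omega_0,\omega_1,\omega_2)=(1279,0,1)&\text{for label $0$ and $z_0$ false},\\
(\omega_2,\omega_3,\dots,\omega_9,\omega_0)=(1,2,\dots,128,256)&\text{for nonzero label}.
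\end{array}
\]
In the last line each entry is twice the preceding one.

Consider a pair centred at $i$ which is not the \emph{trivial} one, $z_i+b_i$. By \eqref{mono}, $\lambda_{i+1}>0$, and its cost exceeds that of the trivial pair by
\[
\sum_k\lambda_k(\omega_k-\omega_i)\ \geq\ \lambda_{i+1}(\omega_{i+1}-\omega_i)+\lambda_{i+2}(\omega_{i+2}-2\omega_i).
\]
This is positive, except possibly when $i=0$, the node $z_1$ exists at $p$, and $z_0$ is false. In that case $\lambda_0\geq\frac13$, so the cost is at least $\frac{1279}3-255>1$. But then $p-\delta_j\in D_W\times\{0\}$, so another literal of the clause is true, and it provides a representation of cost $1$. Thus a nontrivial centred pair is never cheapest.

Now take a cheapest representation of a forbidden vector, and suppose it is not integral. We use the notation of Proposition \ref{reps}\,(ii). A part whose completion is centred at $0$ is itself $\theta_k$ times a pair centred at $0$, and that pair must be trivial.

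Suppose $i\neq0$. Then $\theta_j<1$ by the above, so the label is nonzero and $z_0+b_0$ costs $1$ in every wheel. The representation then costs as much as its completed part in wheel $j$. That part is nontrivial, since $\lambda_0>0$. This is a contradiction, so $i=0$.

Hence every cheapest representation is a convex combination of integral ones. After a small generic perturbation of $\varphi$ it is unique and integral.
\end{proof}

\section{The Complexity of the Existence Problem}\label{end}

\noindent Every lattice simplex $\Delta$ of dimension $r-1$ is a junior simplex. To see this, take the vertices of $\Delta\times\{1\}$ as the standard basis of $\R^r$. The coordinates of a basis of $\Lambda\times\Z$ then form a type \eqref{type}, which can be computed in polynomial time. Their coordinate sums are integers, so $G\subset\mathrm{SL}(r,\C)$.

\begin{proof}[Proof of Theorem \ref{main}]
The order of $G$ is at most exponential in the size of \eqref{type}. In exponential time one can guess $|G|$ basic simplices in $\mathfrak s_G$, check that any two meet in a common face, and test coherence by linear programming. So the problem lies in NEXP.

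Given a cube formula, we compute the marked cone of Theorem \ref{encode}, then the simplex of Theorem \ref{TT}, and then its type. This takes polynomial time. By these theorems and Theorem \ref{dict}, the quotient has a projective crepant resolution exactly when the formula is satisfiable. Now apply Lemma \ref{cube}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nocert}]
By the nondeterministic time hierarchy theorem \cite[Ch.~3]{AB}, $\mathrm{NP}\neq\mathrm{NEXP}$. So the problem is not in NP. If it were in coNP, then $\mathrm{NEXP}=\mathrm{EXP}=\mathrm{coNP}$. This class would be closed under complements, hence equal to NP, which is the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proper}]
For an instance $a_1,\dots,a_k;a$ of the NP-complete Subset Sum problem, consider in $\Z^{k+1}$ the marked cone
\[
C=\Bigl\{(x,h):0\le x_i\le h,\ \sum a_ix_i=ah\Bigr\},\qquad\alpha=2h,\qquad\psi=h\bmod2 .
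\]
It has no vectors of degree $1$, and its forbidden vectors are the solutions of the instance. Apply Lemma \ref{simplicial} and Theorem \ref{TT}. If there is no solution, the quotient has a projective crepant resolution. If there is a solution, it has no crepant resolution at all.
\end{proof}

\appendix
\section{Basic Triangulations of Odd Dilations}\label{app}

\noindent We begin with a variant of the semidirect product construction in \cite[\S2.3]{HPPS}.

\begin{lemma}[Splitting Lemma]\label{split}
Let $V=V_1\sqcup\dots\sqcup V_k$, and let $\pi:\Z^V\to\Z^k$ add the coordinates within each block. Let $\mathcal U$ be a coherent triangulation of $\R^k_{\geq0}$ which is basic for a sublattice $H\subset\Z^k$ of finite index. Then $\R^V_{\geq0}$ has a coherent triangulation, basic for $\pi^{-1}(H)$, such that $\pi$ maps the generators of each cone to generators of a cone of $\mathcal U$. If $qe_1$ is a generator of $\mathcal U$, any coherent basic triangulation of $q\Delta_{V_1}$ can be prescribed on the face $\R^{V_1}_{\geq0}$.
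\end{lemma}

\begin{proof}
Empty blocks are dealt with by passing to a face. We split one coordinate at a time, starting with the first. Later splittings do not affect the face $\R^{V_1}_{\geq0}$. So assume that all other blocks are singletons.

The fibre over a generator $u$ of $\mathcal U$ is a translate of $u_1\Delta_{V_1}$. The preimage of a cone is spanned by the fibres over its generators. Refine these preimages by generic heights on the vertices of the fibres. A maximal cone is then spanned by one face of each of the relevant fibres, and the direction spaces of these faces are independent. Linearly independent vectors $e_v-e_{v'}$ generate a saturated lattice. So the direction lattices of the faces have direct sum $\ker\pi$.

Now refine by arbitrary coherent basic triangulations of the fibres. The resulting cones are basic, and (C1) gives coherence.
\end{proof}

Recall that a trisection of a complex with vertex set $V$ is induced by a coherent basic triangulation of $3\Delta_V$.

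\begin{theorem}[Relative odd dilation]\label{KMW}
There is a polynomial $P$ with the following property. Let $\Lambda$ be a lattice of rank $<d$. Let $\cT$ be a coherent triangulation of a polytope in $\Lambda_\R$, written as a union $\cP\cup\cQ$ of subcomplexes. Assume that $\cQ$ has its vertices in $\Lambda$ and has multiplicities $\le U$, and that the simplices of $\cP\cap\cQ$ are basic.

Then for every $k\geq P(d,\log U)$, repeated use of \emph{(C1)} yields a refinement of $\cT$ which on $\cQ$ is basic for $3^{-k}\Lambda$, and on $\cP$ is the result of any prescribed sequence of $k$ trisections.
\end{theorem}

The idea of first making all multiplicities powers of one prime is due to Bruns and von Thaden \cite{BvT}. The third step below is modelled on the prime-by-prime reduction in the theorem of Erd\H{o}s, Ginzburg and Ziv \cite{EGZ}.

\begin{proof}
We work in $\hat\Lambda=\Lambda\times\Z$ and call the last coordinate the \emph{level}. The vertices of $\cP\cap\cQ$, at level $1$, are \emph{protected}. ``Polynomial'' means polynomial in $d$ and $\log U$.

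\step{First step: basic stars for the protected vertices} Make the cones over $\cQ$ basic by Lemma \ref{short}. This does not change $\cP$. Call a generator \emph{wrong} if its level is not a power of $3$. Treat the protected vertices $x$ one after the other. For each wrong neighbour $u$ of $x$, subdivide successively at $u+x,u+2x,\dots$ until the level is a power of $3$. All cones over $\cQ$ remain basic. Afterwards $x$ has no wrong neighbour, so its star is never changed again.

A generator made from $u$ in this way has less than three times the level of $u$. Along a chain of such descents the vertices $x$ are distinct, and they belong to one simplex of $\cT$. So levels grow by a factor of at most $3^d$ in total.

Now delete all wrong generators. Subdivide the simplices of $\cT$ by the remaining ones, with the same heights, slightly perturbed. By (C2) the stars of the protected vertices survive. All vertices of the refined $\cQ$ lie in $3^{-e}\Lambda$ with $e$ polynomial, and their simplices have multiplicities $\le3^{ed}U$ in this lattice.

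\step{Second step: multiplicities become powers of $3$} Let $\mu'$ denote the part prime to $3$ of the multiplicity of a simplex. It does not depend on $e$. Suppose a prime $p$ divides $\mu'$. Then $3^{-e}\hat\Lambda$ contains a vector $\sum_{i=1}^l(r_i/p)x_i$ with $0<r_i<p$, where the $x_i$ are vertices of the simplex, taken at level $1$. Its level $h=\sum r_i/p$ is a positive integer. Define $a_i\in\{0,1,2\}$ by $3\mid r_i+a_ip$.

Vary the multiplier as in Lemma \ref{short}. At least $p/5$ multipliers give $a_1=1$, since at least that many multiples of $3$ lie strictly between $p$ and $2p$. Negating the multiplier replaces $h$ by $l-h$ and $a_i$ by $2-a_i$. So it preserves $a_1=1$ and changes the sign of $\sum a_i-2h$. Hence at least $p/10$ multipliers give
\[
a_1=1\quad\text{and}\quad\sum a_i\geq2h,
\]
and one of them also satisfies \eqref{gain}.

The subsums of the $a_i$ then take all integer values from $0$ to $2h$, and $[h,3h]$ contains a power of $3$. So we can choose $n_i\in\{r_i,r_i+a_ip\}$ such that $\sum(n_i/p)x_i$ has level $3^j\le3d$. Subdivide stellarly at this vector. The part of $n_i$ prime to $3$ is at most $(1-\frac1{30d})p$. Thus in every affected simplex $\mu'$ is multiplied by at most $1-\frac1{30d}$, while the exponent $e$ needed for that simplex grows by at most $j$.

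Each final simplex therefore arises through polynomially many subdivisions. At the end $\mu'=1$ everywhere, and $e$ is still polynomial. Neither $\cP$ nor the stars of the protected vertices have been touched.

\step{Third step: removing the prime $3$} Let $3^s$ be the largest multiplicity with respect to $3^{-e}\Lambda$; the exponent $s$ is polynomial. Choose the generator $(x,1)$ for each vertex $x$ of $\cP$, and $3^{-s}(x,1)$ for every other vertex. For a cone $\tau$ over the current $\cQ$, let $L_\tau$ be the lattice generated by its generators. It contains $\hat\Lambda\cap\R\tau$. This follows from the first step if $\tau$ has a protected vertex, and from the choice of $s$ otherwise.

Take a chain $3^{-s-e}\hat\Lambda=\Lambda_0\supset\Lambda_1\supset\cdots$ which descends by index $3$ until it reaches $\hat\Lambda$ and is then constant. We construct successive refinements such that, at stage $j$, the generators of each maximal cone inside $\tau$ form a basis of
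\begin{equation}\label{inv}
L_\tau\cap\Lambda_j\cap\{\text{level}\in3^{j-s}\Z\}.
\end{equation}
All generators will have level $3^{j-s}$, except that those of $\cP$ stay unchanged at level $1$ until $j=s$. This holds at stage $0$.

To pass to stage $j+1$, take a homomorphism $\Lambda_j\to\Z/3\Z$ with kernel $\Lambda_{j+1}$. Divide the generators of level $3^{j-s}$ into three blocks according to its value. Once the generators in $\cP$ have this level, put them all in block $0$. This is consistent, because those in $\cP\cap\cQ$ belong to $\hat\Lambda$. In terms of the coefficient sums $n_0,n_1,n_2$ of the blocks, the next lattice \eqref{inv} is given by
\[
n_0+n_1+n_2\equiv n_1+2n_2\equiv0,\quad\text{that is,}\quad n_0\equiv n_1\equiv n_2\pmod 3 .
\]
There is no condition on the coefficients of generators of higher level. For this sublattice of $\Z^3$, the stellar subdivision of $\R^3_{\geq0}$ at $(1,1,1)$ is basic, with generators $3e_i$ and $(1,1,1)$. Lift it by Lemma \ref{split}, and refine all cones accordingly. This produces stage $j+1$.

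For $j\geq s$ the effect on $\cP$ is a trisection. It can be prescribed: apply Lemma \ref{split} twice, first to separate the generators in $\cP$ from the rest of block $0$, and then to split all blocks.

For $j\geq d(s+e)$ we have $\Lambda_j=\hat\Lambda$. Then \eqref{inv} says that the refinement of $\cQ$ is basic for $3^{-k}\Lambda$, where $k=j-s$. By that stage $\cP$ has been trisected $k$ times.
\end{proof}

\end{document}
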